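\documentclass[notitlepage,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\al}{\alpha}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\bh}{\boldsymbol{h}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\bE}{\boldsymbol{E}}
\newcommand{\Esl}{E_{\rm sl}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{An Auxiliary Channel Proof of the\\ Atar--Merhav Error Exponent Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
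\maketitle

\begin{abstract}
Atar and Merhav bounded the error exponent of a Gaussian channel with
interference of unlimited memory by estimating its R\'enyi divergence from a
memoryless reference channel. We obtain the same bound, for the whole range of
its parameters, from one quadratic identity and H\"older's inequality.
The point is that, up to an explicit factor, the reference channel is a
geometric mean of the true channel and a channel of the same kind in which the
interference is reversed. No divergence is evaluated, and no recursion, chain
rule or martingale is needed. Only the total energy of the interference has to
be bounded. We also give a short common proof of their bounds for fading in
discrete and continuous time.
\end{abstract}

\section{Introduction}

Converse bounds on error exponents are often proved by running the given code
over a second, more tractable channel, and then accounting for the cost of the
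replacement. In the sphere--packing argument of \cite{CK}, the code fails on
the second channel with probability bounded away from zero, and the cost is a
Kullback--Leibler divergence. Atar and Merhav \cite{AM} showed that reference
channels on which the code is reliable can be used as well. Their tool is the
{\it logarithmic probability comparison bound} (LPCB) of Atar, Chowdhary and
Dupuis \cite{ACD}, in which the cost is a R\'enyi divergence of order $\al>1$.

The leading application in \cite{AM} concerns the channel
\begin{equation}\label{channel}
  Y_t=X_t+g_t(X^n,Y^{t-1})+W_t,\qquad t=1,\ldots,n,
\end{equation}
where the $W_t$ are i.i.d.\ $\calN(0,\sigma^2)$ and independent of the input.
The interference $g_t$ is bounded, but may depend in any way on the codeword and
the past outputs. Theorem 4.1 of \cite{AM}, which we regard as the main theorem
of that paper, bounds the error exponent of \eqref{channel} from above for all
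codes and decoders.

Its proof has three components: (i) the LPCB; (ii) the evaluation of the R\'enyi
integral of two Gaussians with different means and variances; and (iii) a
recursive estimate that reduces the $n$--dimensional R\'enyi integral to $n$
instances of (ii). Steps (i) and (iii) have since been put in a general form in
the literature on differential privacy, by Mironov
\cite[Propositions 10 and 1]{Mir}. Feldman and Zrnic \cite[Theorem 3.1]{FZ}
carry out (iii) with a supermartingale, and need a bound only on the sum of the
one--step divergences. These results give the shortest earlier route to the
theorem that we know of, and it still consists of the same three steps.

The aim of this note is to show that the divergence can be bypassed. The idea is
easiest to see in a special case. Let $p_+$, $q$ and $p_-$ be the transition
densities of \eqref{channel} with interference $\bg$, $0$ and $-\bg$. By the
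parallelogram law,
\begin{equation}\label{idea}
  q^2=p_+\,p_-\,e^{\|\bg\|^2/\sigma^2}.
\end{equation}
This holds at each output separately, so it does not matter how $\bg$ depends on
the output. Moreover, $p_-$ integrates to one simply because it is a channel.
If $\|\bg\|^2\le n\Gamma^2$, the Cauchy--Schwarz inequality thus gives
$(\int_\calA q)^2\le e^{n\Gamma^2/\sigma^2}\int_\calA p_+$ for every set $\calA$.
The full theorem is obtained by giving the two channels unequal weights and
unequal noise levels.

The ingredients are classical. Geometric mixtures of two densities are the
tilted measures of \cite{SGB}; see \cite{EH} for their relation to R\'enyi
divergence. For equal noise levels, identities such as \eqref{idea} are the usual
way to handle powers of a Girsanov density; compare the example of Brownian
motion with bounded drift in \cite[Section 3.3]{ACD}. The likelihood ratio of our
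auxiliary channel to the true one corresponds to the supermartingale of
\cite{FZ}. The saving comes from observing that the required measure is itself a
channel of the form \eqref{channel}. It can therefore be written down in advance,
with a known normalization, and steps (ii) and (iii) never arise.

The note provides the following.
\begin{itemize}
\item A proof, a few lines long, of \cite[Theorem 4.1]{AM}, with the same
  constants and with its letter--by--letter amplitude condition relaxed to a
  condition on total energy;
\item A single proof of the two fading bounds \cite[Theorems 4.3 and 4.4]{AM},
  with Jensen's inequality in place of Szeg\H{o}'s limit theorem and its
  continuous--time analogue \cite{BD}.
\end{itemize}
We do not revisit the other applications considered in \cite{AM}.

Section \ref{sec2} introduces the auxiliary channel and contains the main
argument. Section \ref{sec3} states the consequences for channel coding, which
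are deduced in the appendix.

\medskip

{\it Notation.} We abbreviate $(x_1,\ldots,x_t)$ to $x^t$, and $x^n$ to $\bx$.
The Euclidean norm (in continuous time, the $L^2$ norm) is $\|\cdot\|$, and
$\bE_Q$ is expectation under $Q$. All functions and sets are assumed measurable.

\section{The auxiliary channel}\label{sec2}

Call $\bh=(h_1,\ldots,h_n)$ {\it causal} if $h_t$ is a function of
$(x^n,y^{t-1})$ for each $t$. The channel \eqref{channel} with causal
interference $\bh$ and noise variance $\sigma^2/b$, $b>0$, has transition density
\begin{equation}\label{density}
  p_{b,\bh}(\by|\bx)=\Big(\frac{b}{2\pi\sigma^2}\Big)^{n/2}
  \exp\Big\{-\frac{b}{2\sigma^2}\|\by-\bx-\bh\|^2\Big\}.
\end{equation}
Being the product of the conditional densities of $Y_t$ given $(x^n,y^{t-1})$,
it integrates to one in $\by$. This is the only use we make of causality.

Let $V$ be a random element with law $\nu$ that determines the input $\bX$.
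Fix a causal $\bg$. Denote by $P$ the law of $(V,\bY)$ when, given $V$, the
output is drawn from the true channel $p=p_{1,\bg}$. Denote by $Q_s$ its law when
the output is drawn from the reference channel $q=p_{s,0}$, which has no
interference and noise variance $\sigma^2/s$. Thus $p$ and $q$ are the densities
of $P$ and $Q_s$ with respect to $\mu=\nu\times\text{Lebesgue}$.
For $\al>1$ and $s>1-1/\al$, put
\begin{equation}\label{Lambda}
  \Lambda(\al,s)=\frac{\al\ln s}{2(\al-1)}-\frac{\ln[1+\al(s-1)]}{2(\al-1)}
  +\frac{\al s\Gamma^2}{2\sigma^2[1+\al(s-1)]}.
\end{equation}

\begin{proposition}\label{prop}
Suppose that for every possible input $\bx$ and every $\by\in\R^n$,
\begin{equation}\label{energy}
  \|\bg\|^2=\sum_{t=1}^n g_t(x^n,y^{t-1})^2\le n\Gamma^2.
\end{equation}
Then for all $\al>1$, $s>1-1/\al$ and every event $\calA$ determined by $(V,\bY)$,
\begin{equation}\label{main}
  Q_s(\calA)\le\big[e^{n\Lambda(\al,s)}P(\calA)\big]^{(\al-1)/\al}.
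\end{equation}
\end{proposition}

\begin{proof}
Let $b=1+\al(s-1)$, which is positive by the condition on $s$. The auxiliary
channel is
\[
  r=p_{b,\bh},\qquad \bh=-\frac{\al-1}{b}\,\bg .
\]
Write $\bu=\by-\bx$. Since the cross terms cancel and $(\al-1)+b=\al s$,
\begin{equation}\label{quad}
  (\al-1)\|\bu-\bg\|^2+b\,\Big\|\bu+\frac{\al-1}{b}\,\bg\Big\|^2
  =\al s\|\bu\|^2+\frac{\al(\al-1)s}{b}\|\bg\|^2.
\end{equation}
By \eqref{density}, \eqref{quad} and \eqref{energy}, at every point,
\begin{equation}\label{point}
  \frac{q^\al}{p^{\al-1}\,r}
  =\Big(\frac{s^\al}{b}\Big)^{n/2}
  \exp\Big\{\frac{\al(\al-1)s}{2\sigma^2b}\|\bg\|^2\Big\}
  \le e^{n(\al-1)\Lambda},
\end{equation}
where $\Lambda=\Lambda(\al,s)$. H\"older's inequality now gives
\[
  Q_s(\calA)\le\int_\calA(e^{n\Lambda}p)^{(\al-1)/\al}\,r^{1/\al}\dd\mu
  \le\big[e^{n\Lambda}P(\calA)\big]^{(\al-1)/\al}\Big(\int r\dd\mu\Big)^{1/\al},
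\]
and $\int r\dd\mu=1$ because $r$ is a channel.
\end{proof}

The proof also explains the restriction $s>1-1/\al$. It says that the noise
variance of the auxiliary channel is positive and finite.

\begin{remark}
For the purpose of exponents, even H\"older's inequality can be avoided.
Suppose $\epsilon=Q_s(\calA)/2>0$. The set $\calB=\{q<\epsilon r\}$ has
$Q_s(\calB)\le\epsilon$. Outside $\calB$, \eqref{point} gives
$p\ge e^{-n\Lambda}\epsilon^{1/(\al-1)}q$. Integration over
$\calA\setminus\calB$ yields $P(\calA)\ge e^{-n\Lambda}\epsilon^{\al/(\al-1)}$,
which is \eqref{main} up to a factor of $2$.
\end{remark}

\section{Consequences for channel coding}\label{sec3}

\subsection{Setting}

For each $n$, one of $e^{nR}$ equally likely messages is mapped to a codeword
$\bX\in\R^n$, and a decoder estimates the message from $\bY$. The code may be
deterministic or random, and the decoder is arbitrary. We let $V$ consist of the
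message, the codebook and any randomization used by the decoder. The error event
$\calE_n$ is then determined by $(V,\bY)$. The same code and decoder are used on
all channels, and for a channel $\hat P$ we set, as in \cite{AM},
\[
  E_*(\hat P)=\liminf_{n\to\infty}\Big[-\frac1n\ln\hat P(\calE_n)\Big],\qquad
  E^*(\hat P)=\limsup_{n\to\infty}\Big[-\frac1n\ln\hat P(\calE_n)\Big].
\]

The theorem of \cite{AM} is phrased in terms of the straight--line bound
$\Esl(R,Q_s)$ for the memoryless channel $Q_s$ (see \cite{SGB} and
\cite[Sections 3.6--3.8]{VO}), under the input constraint that the codes obey,
such as a power constraint. There, as here, it enters only as a given upper
bound on the reliability function of $Q_s$. That is,
\begin{equation}\label{sl}
  E^*(Q_s)\le\Esl(R,Q_s)
\end{equation}
for every such sequence of codes of rate $R$ and every decoder.

\subsection{Interference with unlimited memory}

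\begin{theorem}\label{th1}
Let $P$ be the channel \eqref{channel}, and let \eqref{energy} hold for all $n$.
Then every sequence of codes of rate $R$, with arbitrary decoders, satisfies
\begin{equation}\label{bound}
  E^*(P)\le\inf_{\al>1}\ \inf_{s>1-1/\al}
  \Big\{\frac{\al\,\Esl(R,Q_s)}{\al-1}+\Lambda(\al,s)\Big\}.
\end{equation}
\end{theorem}

This is \eqref{main} for the error event; see Appendix \ref{appA}.
With \eqref{Lambda} substituted, \eqref{bound} is exactly the bound of
\cite[Theorem 4.1]{AM}. The hypothesis there is that $|g_t|\le\Gamma_t$ for
constants with $\sum_{t=1}^n\Gamma_t^2\le n\Gamma^2$, which implies
\eqref{energy}. Condition \eqref{energy} is strictly weaker. For instance, it
admits a single pulse of height $\sqrt n\,\Gamma$, fired just after the output
first exceeds a threshold, for which $\sum_t\Gamma_t^2\ge n(n-1)\Gamma^2$.

\subsubsection*{The opposite direction}

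The companion lower bound in \cite[Section 4.2]{AM} follows by amplifying the
interference instead of reversing it. Take $s=1$. The identity
\[
  (\al-1)\|\bu\|^2+\|\bu-\al\bg\|^2=\al\|\bu-\bg\|^2+\al(\al-1)\|\bg\|^2
\]
says that $p^\al=q^{\al-1}\,p_{1,\al\bg}\,e^{\al(\al-1)\|\bg\|^2/(2\sigma^2)}$.
Under \eqref{energy}, H\"older's inequality gives
$P(\calA)\le Q_1(\calA)^{(\al-1)/\al}e^{n(\al-1)\Gamma^2/(2\sigma^2)}$, and so
\[
  E_*(P)\ge\frac{\al-1}{\al}E_*(Q_1)-\frac{(\al-1)\Gamma^2}{2\sigma^2},
  \qquad\al>1.
\]

\subsection{Fading in discrete and continuous time}

This subsection is not needed for Theorem \ref{th1}. Let $P$ now be one of the
channels
\begin{align*}
  Y_t&=(1+\theta_t)X_t+W_t, & t&=1,\ldots,T,\\
  Y_t&=\int_0^t(1+\theta_\tau)X_\tau\dd\tau+\sigma B_t, & t&\in[0,T],
\end{align*}
where $W$ is as in \eqref{channel}, $B$ is a standard Brownian motion, and
$|X_t|\le A$. The fading $\theta$ is a measurable, centered, stationary Gaussian
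process, and $V$, $\theta$ and the noise are independent. Let $Q$ be the same
model with $\theta$ deleted from the equation for $Y$. Exponents are normalized
by $T$. Write
\begin{equation}\label{spec}
  \bE[\theta_0\theta_t]=\frac1{2\pi}\int_Ie^{it\omega}f(\omega)\dd\omega,
\end{equation}
with $I=[0,2\pi]$ in discrete time and $I=\R$ in continuous time. In the notation
of \cite{AM}, $f$ equals $\Sigma_\theta$ in the first case and
$2\pi\Sigma_\theta$ in the second.

\begin{theorem}\label{th2}
Let $\al>1$ and $c=\al(\al-1)A^2/(2\sigma^2)$. Suppose that $2c\,\esssup f<1$,
and put
\[
  J(c)=-\frac1{4\pi}\int_I\ln[1-2cf(\omega)]\dd\omega.
\]
Then, in both models,
\[
  \frac{\al-1}{\al}E_*(Q)-\frac{J(c)}{\al}\le E_*(P)\le E^*(P)
  \le\frac{\al}{\al-1}E^*(Q)+\frac{J(c)}{\al-1}.
\]
\end{theorem}

These are the bounds of \cite[Theorems 4.3 and 4.4]{AM}. The proof, given in
Appendix \ref{appB}, reduces them to an exponential moment of $\|\theta\|^2$,
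essentially as in \cite{AM}. The simplification is in the next step. Only an
upper bound on this moment is needed, and Berezin's convexity argument
\cite{Ber} supplies one for every $T$, without any limit theorem.

\appendix
\section{Appendix}

\subsection{Proof of Theorem \ref{th1}}\label{appA}

Fix $\al>1$ and $s>1-1/\al$. Taking logarithms in \eqref{main} with
$\calA=\calE_n$,
\[
  -\frac1n\ln P(\calE_n)\le
  \frac{\al}{\al-1}\Big[-\frac1n\ln Q_s(\calE_n)\Big]+\Lambda(\al,s).
\]
Take the upper limit in $n$, use \eqref{sl}, and take the infimum over $s$ and
$\al$. \qed

\subsection{Proof of Theorem \ref{th2}}\label{appB}

Put $g_t=\theta_tX_t$ and $v=\|g\|^2/\sigma^2$, so that
$\al(\al-1)v/2\le c\|\theta\|^2$. Under $Q$, let
$N=\sigma^{-2}\sum_tg_tW_t$ in discrete time and
$N=\sigma^{-1}\int_0^Tg_t\dd B_t$ in continuous time. Given $(V,\theta)$, the
variable $N$ is $\calN(0,v)$. Hence $L_k=\exp\{kN-k^2v/2\}$ has conditional mean
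one for every real $k$. It is the density, relative to $Q$, of the channel with
interference $kg$. In particular ${\rm d}P=L_1\dd Q$; in continuous time this is
the Cameron--Martin formula, and it is how $P$ is defined in \cite{AM}. We have
\[
  1=L_1^{\al-1}L_{1-\al}\,e^{\al(\al-1)v/2},\qquad
  L_1^\al=L_\al\,e^{\al(\al-1)v/2}.
\]
Take $\al$-th roots, integrate over an event $\calA$ with respect to $Q$, and
apply H\"older's inequality. Since
$\bE_Q[L_ke^{c\|\theta\|^2}]=K:=\bE\,e^{c\|\theta\|^2}$ for every $k$, this gives
\[
  Q(\calA)\le P(\calA)^{(\al-1)/\al}K^{1/\al},\qquad
  P(\calA)\le Q(\calA)^{(\al-1)/\al}K^{1/\al}.
\]
The theorem follows on taking logarithms and limits, once we show that
\begin{equation}\label{moment}
  \ln\bE\,e^{c\|\theta\|^2}\le TJ(c)\qquad\text{for every }T.
\end{equation}

The covariance operator of $\theta$ on $\R^T$ or $L^2[0,T]$ is compact and
self--adjoint. Let $\{\psi_j\}$ be an orthonormal basis of eigenvectors, with
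eigenvalues $\lambda_j$. The coefficients $\langle\theta,\psi_j\rangle$ are
independent $\calN(0,\lambda_j)$ variables, and their squares sum to
$\|\theta\|^2$. With $e_\omega(t)=e^{it\omega}$, let
$w_j(\omega)=|\langle e_\omega,\psi_j\rangle|^2/(2\pi)$. Then
\[
  \lambda_j=\int_Ifw_j\dd\omega,\qquad
  \int_Iw_j\dd\omega=1,\qquad
  \sum_jw_j(\omega)=\frac{\|e_\omega\|^2}{2\pi}=\frac{T}{2\pi},
\]
by \eqref{spec}, Plancherel's identity, and Parseval's identity in the basis
$\{\psi_j\}$, respectively. In particular $2c\lambda_j<1$. The function
$\varphi(z)=-\frac12\ln(1-2cz)$ is nonnegative and convex on $[0,\esssup f]$.
By monotone convergence and Jensen's inequality,
\[
  \ln\bE\,e^{c\|\theta\|^2}=\sum_j\varphi(\lambda_j)
  \le\sum_j\int_I\varphi(f)\,w_j\dd\omega
  =\frac{T}{2\pi}\int_I\varphi(f)\dd\omega=TJ(c).
\]
This proves \eqref{moment}. \qed

\medskip

The proof of \eqref{moment} applies to any $c\ge0$ with $2c\,\esssup f<1$, and
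$J(c)$ is finite because $\varphi(f)$ is at most a constant multiple of the
integrable function $f$. The choice $c=A^2/(2\sigma^2)$ gives the integrability
assertion that is also part of \cite[Theorem 4.4]{AM}.

\end{document}
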